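\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\wF}{\widetilde F}

\begin{document}

\title{Fibre constancy without stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the fibre constancy theorem of Joi\c ta, Stockinger
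and Tib\u ar for deformations of real or complex analytic function germs.
Thom and Whitney stratifications are replaced by a comparison of orders along
one analytic arc.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A non-isolated singularity is often studied by deforming it into simpler ones.
The method requires that the Milnor fibre survive the deformation inside a
fixed ball, which raises the following:

\smallskip
\noindent\textbf{\emph{Question.}} \emph{How can one tell from the partial
derivatives of a family $F_t$ that it preserves the Milnor fibration of $F_0$?}
\smallskip

In the \emph{complex setting}, deformations of this kind go back to Siersma's
work on line singularities \cite{Si}, and Hof \cite{Ho} has given algebraic
criteria for them. An answer which also covers the \emph{real setting} was
found by Joi\c ta, Stockinger and Tib\u ar \cite{JST}, by weakening an
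inequality of Parusi\'nski \cite{Pa}. The purpose of this note is to give a
simpler proof of their theorem.

Let $\bK=\bR$ or $\bC$, and let $F:(\bK^n\times\bK,0)\to(\bK,0)$ be a
$\bK$-analytic germ. We write $F_t(x)=F(x,t)$, and assume that $F_t(0)=0$ and
that $F_0$ is not constant. We set
\[
\partial_xF=\Bigl(\frac{\partial F}{\partial x_1},\dots,
\frac{\partial F}{\partial x_n}\Bigr),\qquad
\partial F=(\partial_xF,\partial_tF),\qquad \wF=(F,t),
\]
and $\Sigma=\Sing\wF=\{\partial_xF=0\}$. The open balls of radius $r$ about the
origin in $\bK^n\times\bK$, $\bK^n$ and $\bK$ are denoted by $B_r$, $B'_r$ and
$D_r$. The \emph{discriminant} $\Delta$ is the germ at $0$ of
$\Delta_r:=\wF(\Sigma\cap\overline{B_r})$ for small $r$, see
Lemma~\ref{l:disc}.

\begin{definition}[{\cite[Definitions 1.1 and 3.1]{JST}}]\label{d:main}\ \\
(a) The deformation $F$ has \emph{fibre constancy} if, for every small $r>0$
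and for $0<\eta\ll\delta\ll r$, the maps
\begin{equation}\label{eq:const}
F_t: B'_r\cap F_t^{-1}(\partial D_\delta)\to\partial D_\delta,
\qquad |t|\le\eta,
\end{equation}
are locally trivial fibrations which, up to isotopy, do not depend on $r$,
$\delta$, $t$.

\noindent
(b) The map $\wF$ has a \emph{Milnor--Hamm tube fibration} if, for every small
$r>0$ and for $0<\eta\ll\delta\ll r$, the map
\begin{equation}\label{eq:tube}
\wF:\overline{B_r}\cap\wF^{-1}(Y_{\delta,\eta})\to
Y_{\delta,\eta}:=\cH_F\cap(D_\delta\times D_\eta)\m\Delta
\end{equation}
is a locally trivial fibration which, up to isotopy, does not depend on $r$,
$\delta$, $\eta$.
\end{definition}

Here $\cH_F$ is $\bK^2$ or, in the real case, possibly one of the half-planes
$\bR_{\ge0}\times\bR$ and $\bR_{\le0}\times\bR$. It is chosen in \cite{JST} so
that its germ lies in the image of every ball. This choice will play no role:
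we obtain a fibration over all of $(D_\delta\times D_\eta)\m\Delta$, with the
convention that over $\bR$ the fibre may depend on the connected component and
may be empty.

\begin{theorem}[{\cite[Theorem 1.3]{JST}}]\label{t:main}
Suppose that for every $x_0\in\Sing F_0\m\{0\}$ close to $0$ there is
$c_{x_0}>0$ such that
\begin{equation}\label{eq:cond}
|\partial_tF|\le c_{x_0}\|\partial_xF\|
\quad\text{at all points $(x,t)\notin\Sigma$ close enough to $(x_0,0)$.}
\end{equation}
Then $F$ has fibre constancy and $\wF$ has a Milnor--Hamm tube fibration.
\end{theorem}

The difficulty is to show that small spheres are transverse to the smooth
fibres of $\wF$ near the central fibre, a property called \emph{tameness} in
\cite{JST}. The original proof starts from a Thom $(a_F)$-stratification, given
by Hironaka's theorem \cite{Hi}. It slices this stratification by $\{t=0\}$,
refines the slice, shows that the result is $\partial$-Thom regular for $\wF$,
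and concludes with results of \cite{ART} and \cite{JT}. Chen, Joi\c ta and
Tib\u ar \cite{CJT} extend that argument to map germs. They also give a second
criterion, of \L ojasiewicz type, and relate it to \eqref{eq:cond} by means of
the gradient inequality. Its proof follows the method of Pham, Hamm and L\^e
\cite{HL}, used also by Massey \cite{Ma}, and rests on a Thom stratification of
an auxiliary space.

The proof below uses no stratification and no limit of tangent spaces. One
would like to argue along an arc through the origin, as Milnor does in
\cite{Mi}, but the origin is the one point about which \eqref{eq:cond} says
nothing. We observe that the constants $c_{x_0}$ need grow no faster than a
power of $1/\|x_0\|$. We may therefore select the arc inside a horn
$|t|,|F|<\|x\|^k$ so thin that the parameter $t$ is negligible in the chain
rule. Schematically:
\[
\boxed{\text{\scriptsize fibre constancy}}\Longleftarrow
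\boxed{\text{\scriptsize transversality in a horn}}\Longleftarrow
\boxed{\text{\scriptsize\eqref{eq:cond}}}\Longleftarrow
\boxed{\scriptstyle(\partial F_t)\subset\overline{(\partial F_0)}}
\]

The middle implication (\S\ref{s:horn}) is the new step, and its proof is the
same over $\bR$ and $\bC$. Its ingredients are old: horn neighbourhoods come
from Kuo's work on sufficiency of jets \cite{Ku}, and Milnor's comparison of
orders has been applied to special families in, for instance, \cite{Pa} and
\cite{EO}. The left implication (\S\ref{s:fib}) is the usual application of
Ehresmann's theorem, as in \cite{Ma}, \cite{ART}, \cite{JST}; we write it out so
as not to depend on those papers. The right implication (\S\ref{s:jac}) is not
needed for Theorem~\ref{t:main}. It gives a short proof of the Jacobian
criterion of \cite{JST}.

\section{Tameness in a horn}\label{s:horn}

\subsection{Classical tools}
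We use the fact that the closure of a semi-analytic set is semi-analytic, and
the following three statements; see \cite{Lo}, \cite{BM}, and also
\cite[\S3]{Mi}.

\smallskip
\noindent\emph{Curve Selection Lemma.} If $A\subset\bR^d$ is semi-analytic and
$0\in\overline A$, there is a real analytic arc $\gamma:[0,\e)\to\bR^d$ with
$\gamma(0)=0$ and $\gamma(s)\in A$ for $s>0$.

\smallskip
\noindent\emph{\L ojasiewicz inequality.} Let $g,h$ be real analytic functions
defined near a compact semi-analytic set $Z$. If $h$ vanishes on
$Z\cap g^{-1}(0)$, then $|h|^m\le C|g|$ on $Z$, for some integer $m\ge1$ and
some $C>0$.

\smallskip
\noindent\emph{Gradient inequality.} For a $\bK$-analytic germ
$G:(\bK^d,0)\to(\bK,0)$, there are $0<\theta<1$ and $C>0$ such that
$|G|^\theta\le C\|\partial G\|$ near $0$. (For the passage from $\bR$ to $\bC$,
see \cite[Corollary 1.3]{Ma}.)

\smallskip
Throughout \S\ref{s:horn} and \S\ref{s:fib} we assume \eqref{eq:cond}, and we
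work in a ball $B_{r_0}$ whose radius $r_0<1$ is decreased as needed.

\subsection{The growth of the constants}

\begin{lemma}\label{l:growth}
There is an integer $N\ge1$ such that, on $B_{r_0}\m\Sigma$,
\begin{equation}\label{eq:growth}
\|x\|^N\,\|\partial F\|\le\|\partial_xF\|\quad\text{whenever } |t|\le\|x\|^N.
\end{equation}
\end{lemma}

\begin{proof}
The function $q=\|\partial_xF\|/\|\partial F\|$ on
$\overline{B_{r_0}}\m\Sigma$ takes values in $(0,1]$ and has a semi-analytic
graph. The closure $Z$ of this graph, in the space with coordinates $(x,t,q)$,
is compact and semi-analytic. Near any point $(x_0,0)$ with $x_0\ne0$, the
function $q$ is bounded away from zero: by \eqref{eq:cond} if
$x_0\in\Sing F_0$, and by continuity otherwise. Thus, on $Z$, the function
$\|x\|^2$ vanishes wherever $q^2+|t|^2$ does. The \L ojasiewicz inequality gives
$\|x\|^m\le C(q+|t|)$ for some $m$ and $C$. With $N=m+1$ we get
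$2\|x\|^N\le q+|t|$ for $\|x\|\le 1/(2C)$, and \eqref{eq:growth} follows.
\end{proof}

\subsection{The transversality theorem and its proof}
Let $\theta$ be an exponent in the gradient inequality for $F$. Fix an integer
\begin{equation}\label{eq:k}
k>\frac{N+1}{1-\theta},
\end{equation}
so that in particular $k>N+1$, and consider the \emph{horn}
\[
W=\bigl\{(x,t)\in B_{r_0} : |t|<\|x\|^k,\ |F(x,t)|<\|x\|^k\bigr\}.
\]
It is an open set which contains $\wF^{-1}(0)\m\{0\}$, and $x\neq0$ on it. Let
$\rho(x,t)=\|(x,t)\|$.

\begin{theorem}\label{t:horn}
If $r_0$ is small enough, then $(\wF,\rho)$ is a submersion on $W\m\Sigma$.
\end{theorem}

\begin{proof}
At a point of $W\m\Sigma$ the differential of $\wF$ is onto, with kernel the
$\bK$-linear space $\{(w,0):\sum_i w_i\,\partial F/\partial x_i=0\}$. On this
space $d\rho=\rho^{-1}\operatorname{Re}\sum_i\bar x_iw_i$. Hence $(\wF,\rho)$
fails to be a submersion exactly when $\partial_xF=\lambda\bar x$ for some
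$\lambda\in\bK\m\{0\}$.

These points form a semi-analytic set, cut out of $W\m\Sigma$ by $2\times2$
minors. Suppose that it accumulates at the origin, and select an analytic arc
$(x(s),t(s))$ which starts at the origin and lies in this set for $s>0$. Write
$\ord$ for the order in $s$ along the arc; the order of a vector is that of its
norm, and $\ord 0=\infty$. The numbers
\[
a=\ord x\ge1,\qquad b=\ord\partial_xF
\]
are finite. The definition of $W$ and Lemma~\ref{l:growth} give
\begin{equation}\label{eq:orders}
\ord t\ge ka,\qquad \ord F\ge ka,\qquad \ord\partial F\ge b-Na.
\end{equation}
By the chain rule,
\[
\frac{dF}{ds}=\lambda\sum_i\bar x_i\,x_i'\ +\ \partial_tF\cdot t'.
\]
If $x(s)=vs^a+\cdots$ with $v\ne0$, then
$\sum_i\bar x_ix_i'=a\|v\|^2s^{2a-1}+\cdots$. Since $\ord\lambda=b-a$, the
first term has order exactly $a+b-1$. By \eqref{eq:orders}, the second has
order at least $(k-N)a+b-1$, which is larger. As $F(0)=0$, it follows that
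\[
\ord F=a+b.
\]
The gradient inequality now yields
\[
\theta\ord F\ \ge\ \ord\partial F\ \ge\ b-Na\ =\ \ord F-(N+1)a.
\]
Therefore $(N+1)a\ge(1-\theta)\ord F\ge(1-\theta)ka$, which contradicts
\eqref{eq:k}.
\end{proof}

\begin{remark}
As $W$ is open, the closure of $\Sing(\wF,\rho)\m\Sigma$ meets $\wF^{-1}(0)$ at
most at the origin. So $F$ is tame in the sense of
\cite[Definition 3.5]{JST}. The $\partial$-Thom regularity of $\wF$, through
which tameness is reached in \cite{JST}, is neither used nor reproved here.
\end{remark}

\section{Discriminant and tube fibration}\label{s:fib}

\subsection{The discriminant}
The gradient inequality for $F_0$ shows that $\Sing F_0\subset F_0^{-1}(0)$.
Hence, for $r<r_0$,
\begin{equation}\label{eq:slice}
\Sigma\cap\{t=0\}\subset W\cup\{0\}\qquad\text{and}\qquad
\Delta_r\cap\{t=0\}\subset\{0\}.
\end{equation}
The next fact, which Definition~\ref{d:main}(b) presupposes, is known for all
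deformations \cite{JT}, \cite{JST}. Under our hypothesis it has a short proof.

\begin{lemma}\label{l:disc}
The germ $\Delta$ of $\Delta_r$ at $0$ is the same for all small $r$. Apart
from the origin, it consists of finitely many analytic branches
(half-branches if $\bK=\bR$), possibly none.
\end{lemma}

\begin{proof}
\underline{Case $\bK=\bR$.} The set $\Delta_r\subset\bR^2$ is compact and
subanalytic, and it has measure zero by Sard's theorem. Its germ at $0$ thus
consists of finitely many half-branches \cite[\S6]{BM}. As $r$ decreases,
half-branches can only disappear, so the germ stabilises.

\smallskip
\noindent\underline{Case $\bK=\bC$.} As $\Sigma$ is nowhere dense, the
inequality in \eqref{eq:growth} extends by continuity to all of $W$. On
$\Sigma\cap W$ it gives $\partial F=0$, and then $F=0$ by the gradient
inequality. Let $X$ be an irreducible component of the germ $\Sigma$. If
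$F\equiv0$ on $X$, then $t|_X$ is either zero or open at $0$, so the image of
$X$ is the germ of $\{0\}$ or of $\{0\}\times\bC$. Otherwise $\{F\ne0\}$ is
dense in $X$, so $X$ misses the open set $W$, and $X\cap\{t=0\}=\{0\}$ by
\eqref{eq:slice}. Then $X$ is a curve on which $\wF$ is finite, and its image
is a branch independent of $r$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
We use Ehresmann's theorem with boundary: \emph{a proper smooth map from a
manifold with boundary to a manifold is a locally trivial fibration if both the
map and its restriction to the boundary are submersions.} One application
suffices, provided that the radius is treated as a variable.

Let $J=(r',r'')$ with $0<r'<r''<r_0$. The compact set
$K=\{r'\le\rho\le r''\}\m W$ does not meet $\wF^{-1}(0)$. By this and
Lemma~\ref{l:disc}, we may choose $\e>0$ so small that $P=D_\e\times D_\e$
misses $\wF(K)$, and that $\Delta_{r'}\cap P=\Delta_{r''}\cap P$. We take this
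last set as the representative of $\Delta$. Consider the proper map
\[
p:\bigl\{(z,r): r\in J,\ z\in\overline{B_r},\ \wF(z)\in P\m\Delta\bigr\}
\longrightarrow(P\m\Delta)\times J,\qquad p(z,r)=(\wF(z),r).
\]
It is a submersion, because $z\notin\Sigma$ on its source. On the boundary
$\{r=\rho(z)\}$ we have $z\in W\m\Sigma$ and $p=(\wF,\rho)$, which is a
submersion by Theorem~\ref{t:horn}. Hence \emph{$p$ is a locally trivial
fibration}.

Let $r\in J$ and $0<\delta<\e$. By \eqref{eq:slice}, every small enough
$\eta\in(0,\delta)$ satisfies
\begin{equation}\label{eq:eta}
\Delta\cap(\partial D_\delta\times\overline{D_\eta})=\emptyset
\qquad\text{and}\qquad \sqrt{r^2+\eta^2}\in J.
\end{equation}
The maps \eqref{eq:const} and \eqref{eq:tube} are then the restrictions of $p$
over
\begin{equation}\label{eq:bases}
\partial D_\delta\times\{t\}\times\bigl\{\sqrt{r^2+|t|^2}\bigr\}
\qquad\text{and}\qquad Y_{\delta,\eta}\times\{r\},
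\end{equation}
respectively, with the boundary removed in the first case. So both are locally
trivial fibrations.

It remains to vary the constants. By the covering homotopy theorem, an isotopy
of a submanifold of the base of $p$ lifts to an isotopy of the fibration above
it. It is therefore enough to move the sets \eqref{eq:bases} inside
$(P\m\Delta)\times J$.

For the first set, we move $t$ radially to $0$, as \eqref{eq:eta} allows. After
that, $\delta\in(0,\e)$ and $r\in J$ may vary freely, by \eqref{eq:slice}.

For the second set, $r\in J$ may again vary freely. By Lemma~\ref{l:disc} and
\eqref{eq:slice}, if $\e$ is small, then the curve
$\Gamma=\Delta\cup(\{0\}\times D_\e)$ is smooth outside the origin and $t$ is a
local coordinate on it there. To decrease $\eta$, take the inward radial vector
field in the variable $t$, cut off near $t=0$, and lift it by a partition of
unity to a field tangent to $\Gamma$ and to $\partial D_\delta\times D_\eta$.
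Its flow shrinks $D_\delta\times D_\eta$ onto $D_\delta\times D_{\eta'}$, for a
given $\eta'<\eta$. To decrease $\delta$ to $\delta'$, first make $\eta$ so
small that $\Delta$ misses
$(\overline{D_\delta}\m D_{\delta'/2})\times\overline{D_\eta}$, and then shrink
$D_\delta$ radially onto $D_{\delta'}$, keeping $D_{\delta'/2}$ fixed. Both
isotopies preserve $\Delta$ and $\cH_F$.

Finally, any two radii in $(0,r_0)$ lie in a common interval $J$. To compare
two choices of constants, we decrease $\delta$ and $\eta$ to common values
which suit this $J$, and then move $r$. This proves Theorem~\ref{t:main}. \qed

\section{The Jacobian criterion}\label{s:jac}

Let $\cA_n$ be the ring of $\bK$-analytic germs at $0\in\bK^n$, with maximal
ideal $\fm$. The integral closure $I=\overline{(\partial F_0)}$ of the Jacobian
ideal consists of the germs $g\in\cA_n$ such that $|g|\le C\|\partial F_0\|$
near $0$ for some $C>0$; see \cite{LT} over $\bC$ and
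\cite[Proposition 4.2]{Ga} over $\bR$.

\begin{theorem}[{\cite[Theorem 5.6]{JST}}]\label{t:jac}
If $(\partial F_t)\subset I$ for all small $t$, then $F$ satisfies
\eqref{eq:cond}, and hence the conclusions of Theorem~\ref{t:main} hold.
\end{theorem}

We keep the plan of \cite{JST}. Krull's intersection theorem takes the place of
Cartan's closure theorem, so that the real case needs no separate treatment.

\begin{proof}
Let $g=\partial F/\partial x_i$. For each $l$, the class of $g(\cdot,t)$ in the
finite-dimensional space $\cA_n/\fm^l$ depends analytically on $t$ and lies in
the subspace $(I+\fm^l)/\fm^l$. Expanding it in a basis of this subspace, we get
$g\in I\cA_{n+1}+\fm^l\cA_{n+1}$. By Krull's theorem, $g\in I\cA_{n+1}$. This
ideal is generated by functions of $x$ alone, so it contains $\partial_tg$ too.
For $h=\partial_tF$ we thus have, near the origin,
\begin{equation}\label{eq:mixed}
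\|\partial_xh(x,t)\|\le C\|\partial F_0(x)\|.
\end{equation}
Integration in $t$ gives
$\|\partial_xF-\partial F_0\|\le C|t|\,\|\partial F_0\|$, so that
$\|\partial F_0\|\le2\|\partial_xF\|$ for small $t$.

It now suffices to show that $|h|\le\|\partial F_0\|$ near the origin. If this
fails, select an analytic arc from the origin on which
$|h(x(s),t(s))|>\varphi(s):=\|\partial F_0(x(s))\|$ for $s>0$. Since
$\varphi^2$ is analytic, $\varphi(\sigma)\le2\varphi(s)$ for $0\le\sigma\le s$
and $s$ small. From $h(0,t)=0$ and \eqref{eq:mixed} we obtain
\[
|h(x(s),t(s))|=\Bigl|\int_0^s\partial_xh\bigl(x(\sigma),t(s)\bigr)\cdot
x'(\sigma)\,d\sigma\Bigr|\le C's\,\varphi(s),
\]
which is a contradiction for small $s$.
\end{proof}

\section{Examples}\label{s:ex}

Two deformations discussed in \cite[\S6]{JST} show that one can drop neither
the restriction on $t$ in Lemma~\ref{l:growth}, nor the hypothesis
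\eqref{eq:cond} in Theorem~\ref{t:horn}.

\begin{example}
Let $F=x_2^2\bigl(x_1^2-(x_2-t)^2\bigr)$, so that $\Sing F_0=\{x_2=0\}$. We have
$\partial_tF=2x_2^2(x_2-t)$ and $\partial F/\partial x_1=2x_1x_2^2$, hence
\eqref{eq:cond} holds with $c_{x_0}=1$. On the line $\{x_1=0,\ t=2x_2\}$,
however, $\partial_xF=0$ and $\partial_tF=-2x_2^3$. So the inequality in
\eqref{eq:growth} fails near the non-zero points of this line, for every $N$.
The line carries critical points which split off from the origin, and it lies
outside the horn.
\end{example}

\begin{example}
Let $F=x_2^2+x_1^2(tx_3-x_1)$, an example from \cite{Ho}. Fix a real $x_3\ne0$,
and consider the real points with $x_1\ne0$ small, $x_2=0$ and
$t=3x_1x_3/(2x_3^2-x_1^2)$. At these points $\partial_xF=\lambda x$, with
$\lambda=tx_1^2/x_3\ne0$. As $x_1\to0$ they tend to the point $(0,0,x_3,0)$ of
the central fibre, so the conclusion of Theorem~\ref{t:horn} fails for every
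$k$ and every $r_0$. Condition \eqref{eq:cond} fails along the same points,
where $\partial_xF$ has order $3$ in $x_1$ and $\partial_tF=x_1^2x_3$ has
order $2$.
\end{example}

\end{document}
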